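\documentclass[11pt]{article}
\usepackage{xcolor}
\usepackage[colorlinks=true,citecolor=black,urlcolor=gray,linkcolor=black]{hyperref}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\definecolor{lightgray}{rgb}{.85,.85,.85}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\qed}{\rule{7pt}{7pt}}
\newenvironment{proof}{\noindent{\bf Proof}\hspace*{1em}}{\qed\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\hspace*{1em}}{\qed\bigskip}
\newenvironment{remark}{\noindent{\bf Remark}\hspace*{1em}}{\bigskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\load}{load}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Improved Approximation for the Minimum Hopset\\ and Shortcut Set Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time $O(n^{3/5}\log n)$-approximation for the smallest
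shortcut set, and for the smallest exact hopset, of a directed graph, for
every hopbound $\beta$. For hopsets of arbitrary stretch the ratio is
$\tilde O(\min\{\beta^{2/5}n^{3/5},\,n/\beta\})$, which is always
$\tilde O(n^{5/7})$. The previous ratio, due to Dinitz, Koranteng and
Nazari~\cite{DKN25}, was $\tilde O(n^{2/3+\eps})$ for constant $\beta$ and
$\tilde O(n^{4/5+\eps})$ in general.
\end{abstract}

\section{Introduction}

A hopset is a set of extra edges that lets one travel between the vertices of
a graph in few steps. Let $G=(V,E)$ be a directed graph with $n$ vertices and
nonnegative edge lengths. A {\em link} is a new edge $(u,v)$ of length
$\dist_G(u,v)$, where $v\neq u$ is reachable from $u$. A {\em demand} is a
triple $(s,t,D)$ with $\dist_G(s,t)\le D<\infty$. Given a {\em hopbound}
$\beta\ge1$, a set $H$ of links {\em settles} this demand if $G\cup H$ contains
a path $P$ from $s$ to $t$ with
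\[
\text{hops}(P)\le\beta \qquad\text{and}\qquad \text{length}(P)\le D .
\]
A {\em hopset} is a set of links that settles all the demands. It is
{\em exact} if $D=\dist_G(s,t)$ in every demand. If all lengths are zero, only
reachability matters, and $H$ is called a {\em shortcut set}~\cite{Thorup}.
Hopsets and shortcut sets are basic tools in parallel algorithms for
reachability and shortest paths~\cite{UY91,Cohen,Fineman}, and their
worst-case size has received much attention~\cite{Hesse,KP22,BH23}.

The problem {\sc Generalized $\beta$-Hopset} asks for a smallest hopset for a
given graph and given demands. Dinitz, Koranteng and Nazari~\cite{DKN25}
introduced it and found a logarithmic approximation for $\beta=2$. For larger
$\beta$ they obtained the ratio
$\tilde O(n^{\eps}\min\{\beta^{1/3}n^{2/3},\,n/\sqrt\beta\})$, which is
$\tilde O(n^{4/5+\eps})$ at worst, and better ratios in some settings with
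stretch greater than one. They also showed that the problem is as hard as
Label Cover for $\beta\ge3$, already for shortcut sets. Chalermsook, Jiang,
Mukhopadhyay and Nanongkai~\cite{CJMN} proved polynomial hardness for shortcut
sets under the Projection Games Conjecture. The exponent $2/3$ above is the one
reached for Directed Steiner Forest by Berman et al.~\cite{BBMRY}, whose
framework is used in~\cite{DKN25}. To our knowledge it was open whether this
exponent can be beaten, even for shortcut sets with an arbitrary constant
hopbound.

We show that it can.

\begin{theorem}\label{thm:main}
There is a randomized polynomial time algorithm for {\sc Generalized
$\beta$-Hopset} that, with high probability, achieves the ratio
\begin{enumerate}
\item[(a)] $O(n^{3/5}\log n)$ for shortcut sets and exact hopsets, for every
$\beta$;
\item[(b)] $O(\min\{\beta^{2/5}n^{3/5},\,n/\beta\}\log n)\le O(n^{5/7}\log n)$
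for arbitrary demands and every $\beta<n$.
\end{enumerate}
\end{theorem}

(For $\beta\ge n$ the empty set is a hopset.) Our starting point is the
analysis of directed spanners by Bhattacharyya and Makarychev~\cite{BM10}. When
a random set of edges fails a demand, they take its shortest-path tree as the
certificate of failure. Every feasible path contains an edge that violates the
distance labels of this tree. The tree has only one edge per vertex, so a
sample is unlikely to fail when few vertices are relevant to the demand. The
other demands are served by whole shortest-path trees. These are affordable
because a spanner has $\Omega(n)$ edges, but a hopset may be far smaller.

Our main new step is to use the certificate at sampling rates that are too low
for the sample to succeed. There it shows that each link is violated for only
a few demands. A single link of the optimal solution therefore gives us a short
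list of vertices, many of which are tails of other optimal links. We then
sample a second time, using only this list, and now the rate is high enough.

We count tree edges by leaving out one sample, as in the sampling lemma of
G\"artner and Welzl~\cite{GW01}, instead of taking a union bound over trees.
In place of a linear program we use Clarkson's reweighting
method~\cite{Clarkson}. Guessing part of the optimum in order to narrow down
the rest is familiar from Densest $k$-Subgraph~\cite{FKP01,BCCFV}.

\section{Proof of Main Result}

\subsection{Bridges and Clues}\label{sec:defs}

We keep only the strictest demand for each ordered pair, and we discard the
demands that $G$ settles by itself. At most $n^2$ demands remain, and each is
settled by the single link $(s,t)$. Let $H^*$ be an optimal solution and let
$A=|H^*|\ge1$. For each demand $d$, fix a simple path $P_d$ in $G\cup H^*$ that
settles it. The {\em entry} $a_d$ of $d$ is the tail of the first link on
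$P_d$. There are at most $A$ distinct entries.

We prove part (a) in a slightly wider setting. In a {\em one-budget instance},
each demand $d$, from $s$ to $t$, has a finite budget $b$ and its own weights
$w(\cdot)\in[0,\infty]$ on the edges and links. It is settled by a path of
weight at most $b$. The weights must have the following {\em replacement
property}: if some walk from $a$ to $v\ne a$, made of edges and links, has
finite weight $x$, then $(a,v)$ is a link of weight at most $x$. We write
$w(a,v)$ for the weight of the link $(a,v)$, with $w(a,a)=0$, and with
$w(a,v)=\infty$ if $a\ne v$ and there is no such link.

Exact hopsets, and hence shortcut sets, are of this kind. Call an edge or link
$(u,v)$ of length $\ell$ {\em tight} if
$\dist_G(s,u)+\ell+\dist_G(v,t)=\dist_G(s,t)$. Then
$\ell=\dist_G(s,v)-\dist_G(s,u)$. So a path from $s$ to $t$ is shortest exactly
when all its steps are tight, and a link joining the ends of a tight walk is
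tight. Give weight $1$ to the tight edges and links, give weight $\infty$ to
the others, and let $b=\beta$.

Fix a demand $d$ of a one-budget instance and a set $F$ of links. Let $p(a)$ be
the least weight of a path from $s$ to $a$ in $G$, and let $q_F(v)$ be the
least weight of a path from $v$ to $t$ in $G\cup F$. A pair
$(a,v)\in V\times V$ is a {\em bridge} of $d$ for $F$ if
\[
p(a)+w(a,v)+q_F(v)\le b .
\]
For a vertex $a$ and a link $e=(u,v)$, the pair $(a,e)$ is a {\em clue} of $d$
for $F$ if
\[
q_F(u)>w(e)+q_F(v) \qquad\text{and}\qquad p(a)+w(a,u)+w(e)+q_F(v)\le b .
\]
The first inequality says that $e$ violates the labels of a shortest-path
tree, as in~\cite{BM10}. The definitions and the replacement property give two
facts.
\begin{enumerate}
\item[(F1)] If $(a,v)$ is a bridge of $d$ for $F$, then $F\cup\{(a,v)\}$
settles $d$. If $a=v$, then $F$ itself does.
\item[(F2)] If $(a,e)$ is a clue of $d$ for $F$ and $e=(u,v)$, then $(a,v)$ is
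a bridge of $d$ for $F$, and $(a,u)$ is a bridge of $d$ for $F\cup\{e\}$.
\end{enumerate}

\subsection{Constructing the Hopset}\label{sec:alg}

The algorithm has two parameters $\rho,\sigma\ge1$, and we assume for now that
it knows $A$. It works in phases. Within a phase we consider only the $k$
demands that are still unsettled, and we ignore the links bought earlier. Let
\[
\theta=\frac{k}{\rho A}.
\]
A set $Y$ of links is {\em cheap} if it settles $z\ge1$ demands and
$|Y|\le13z/\theta$. The task of a phase is to find a cheap set. If
$\theta\le1$, the link $(s,t)$ of any demand will do, so assume that
$\theta>1$.

The main subroutine takes a nonempty set $S\subseteq V$ and an integer
$K\in[\theta,k]$. One should think of $S$ as containing the entries of $K$
demands. Put
\[
B=\Big\lceil\frac K\theta\Big\rceil,\qquad
m=\frac{4\theta|S|n}{K},\qquad
\lambda=\frac{4\sigma\theta|S|n}{B},\qquad
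T=\Big\lceil\frac{kn\ln(2n^2)}{\lambda}\Big\rceil .
\]
For a set $F$ of links, let $Q_d(F)$ be the set of bridges of $d$ for $F$ that
lie in $S\times V$. The demand $d$ is {\em thin} for $F$ if $|Q_d(F)|\le m$,
and {\em thick} otherwise.

To {\em complete} $F$, first mark the demands that $F$ settles. Then, as long
as some pair belongs to $Q_d(F)$ for at least $\theta$ unmarked demands $d$,
pick the first such pair in a fixed order and mark these demands. By (F1), the
picked pairs are links, and together with $F$ they settle all marked demands.
We call $F$ {\em successful} if at least $K/4$ demands get marked. Finally, for
a link $e$ and $a\in S$, let $N_F(e,a)$ be the number of unmarked thin demands
that have $(a,e)$ as a clue for $F$, and let
$\load_F(e)=\sum_{a\in S}N_F(e,a)$. Note that $\load_F(e)\le kn$.

\begin{center}
\colorbox{lightgray}{
\begin{minipage}{6in}
{\sc Search}$(S,K)$: Set $y_e=1$ for every link $e$, and repeat for $T$ rounds.
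\begin{enumerate}
\item Draw $B$ links independently, with probabilities proportional to $y$.
Let $F$ be the set of links drawn.
\item If $F\cup\{e\}$ is successful for some link $e$, output this set together
with the pairs picked in its completion, and stop.
\item For every link $e$ and integer $i\ge0$, record the {\em list}
$S_{e,i}=\{a\in S: 2^i\le N_F(e,a)<2^{i+1}\}$ if it is nonempty.
\item Multiply each $y_e$ by $1+\load_F(e)/(kn)$.
\end{enumerate}
{\sc Phase}: Run {\sc Search}$(V,k)$. Then run {\sc Search}$(S,K)$ for every
list $S$ recorded in that first run and every integer $K\in[\theta,k]$. Return
the first output obtained, if any.
\end{minipage}}
\end{center}

All of this takes polynomial time. Every output is cheap: if $z\ge K/4$ demands
are marked, then its size is at most
$B+1+z/\theta\le 3K/\theta+z/\theta\le13z/\theta$.

In a round that does not stop, $F$ itself is unsuccessful, since step~2 also
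tries $e\in F$. For any unsuccessful $F$, each pair lies in $Q_d(F)$ for fewer
than $\theta$ unmarked demands. Hence the sum of $|Q_d(F)|$ over the unmarked
demands is at most $\theta|S|n=mK/4$. Fewer than $K/4$ demands are marked, so:
\begin{enumerate}
\item[(U1)] fewer than $K/2$ demands are marked or thick;
\item[(U2)] $\sum_d\min(|Q_d(F)|,m)\le2\theta|S|n$;
\item[(U3)] $N_F(e,a)<\theta$ for all $e$ and $a$, by (F2).
\end{enumerate}

We will choose $\rho$ and $\sigma$ so that {\sc Phase} returns a set with
probability at least $1/4$. This is enough. We repeat it up to
$\lceil20\ln n\rceil$ times, buy the set returned, and remove the demands that
it settles. With probability at least $1-n^{-3}$ no phase fails. A phase that
settles $z$ of $k$ demands buys at most $13\rho Az/k$ links, so the total is at
most
\[
13\rho A\sum_{j\le n^2}\frac1j=O(\rho\log n)\cdot A .
\]
If a phase does fail, we buy the link $(s,t)$ of every remaining demand. Since
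$A$ is not really known, we try all values up to $n^2$ and keep the smallest
solution.

\subsection{Shortcut sets and exact hopsets}

\begin{theorem}\label{thm:one}
On a one-budget instance, with $\sigma=1$ and $\rho=15\sigma^{2/5}n^{3/5}$,
{\sc Phase} returns a cheap set with probability at least $1/4$.
\end{theorem}

\begin{proof}
We carry $\sigma$ through the calculation so that we can reuse it later. We
need three claims, whose proofs are in Section~\ref{sec:claims}. The first
says that the optimal solution leaves a clue for every unsettled demand.

\begin{claim}\label{cl:exists}
If $F$ does not settle $d$, then $(a_d,e)$ is a clue of $d$ for $F$ for some
$e\in H^*$.
\end{claim}

The second says that a sample has few clues. Let $c_d(F,e)$ be the number of
$a\in S$ such that $(a,e)$ is a clue of $d$ for $F$ if $d$ is thin for $F$, and
let $c_d(F,e)=0$ if $d$ is thick.

\begin{claim}\label{cl:count}
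Let $e_0,\dots,e_B$ be any links, let $F^+=\{e_0,\dots,e_B\}$, and let
$F_i=\{e_j:j\ne i\}$. Then for every demand $d$,
\[
\sum_{i=0}^B c_d(F_i,e_i)\le2\sigma\min(|Q_d(F^+)|,m).
\]
\end{claim}

The third, which follows from the second, carries this bound over to the links
of $H^*$.

\begin{claim}\label{cl:search}
With probability at least $1/2$, {\sc Search}$(S,K)$ either produces an output
or has a round in which
\begin{equation}\label{eq:load}
\sum_{e\in H^*}\load_F(e)\le\frac{12\sigma\theta^2A|S|n}{K}.
\end{equation}
\end{claim}

Consider the first run, with $S=V$ and $K=k$. Suppose that the event of
Claim~\ref{cl:search} occurs and that there is no output. Fix a round that
satisfies~\eqref{eq:load}. We show that one of the lists of this round is rich
in entries.

Call a vertex {\em popular} if it is the entry of at least
$k/(4A)=\rho\theta/4$ demands. At most $k/4$ demands have an entry that is not
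popular. By (U1), at least $k/4$ demands are therefore unmarked, thin, and have
a popular entry. Applying Claim~\ref{cl:exists} to each of them, we get
\[
\sum_{e\in H^*}\ \sum_{a\text{ popular}}N_F(e,a)\ge\frac k4 .
\]
Let $r_{e,i}$ be the number of popular vertices in $S_{e,i}$. The sums below
range over the nonempty lists $S_{e,i}$ with $e\in H^*$. The last inequality,
the bound~\eqref{eq:load}, and (U3) give, in this order,
\[
\sum2^ir_{e,i}\ge\frac k8,\qquad
\sum2^i|S_{e,i}|\le\frac{12\sigma\theta^2An^2}{k},\qquad
\sum2^i\le2\theta A .
\]
Let $R$ be the largest value of $r_{e,i}^2/|S_{e,i}|$ among these lists. By the
Cauchy--Schwarz inequality,
\[
\frac{k^2}{64}\le\Big(\sum2^i|S_{e,i}|\Big)
\Big(\sum2^i\frac{r_{e,i}^2}{|S_{e,i}|}\Big)
\le\frac{12\sigma\theta^2An^2}{k}\cdot2\theta AR .
\]
Since $k/\theta=\rho A$, this means that
\begin{equation}\label{eq:lower}
R\ge\frac{\rho^3A}{1536\,\sigma n^2}.
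\end{equation}

Let $S$ be a list that attains $R$, let $r\ge1$ be its number of popular
vertices, and let $K$ be the number of demands whose entry is in $S$. Then
$k\ge K\ge r\rho\theta/4\ge\theta$, so {\sc Phase} runs {\sc Search}$(S,K)$.
Suppose that the event of Claim~\ref{cl:search} occurs in this run too, again
with no output, and fix a round that satisfies~\eqref{eq:load}. By (U1), more
than $K/2$ of the demands with an entry in $S$ are unmarked and thin. By
Claim~\ref{cl:exists}, each of them contributes at least $1$ to the left side
of~\eqref{eq:load}. Hence $K^2\le24\sigma\theta^2A|S|n$, and so
\begin{equation}\label{eq:upper}
R=\frac{r^2}{|S|}\le\frac{16K^2}{\rho^2\theta^2|S|}\le\frac{384\,\sigma An}{\rho^2}.
\end{equation}
When we compare \eqref{eq:lower} with \eqref{eq:upper}, the factor $A$ cancels,
and we get
\[
\rho^5\le589824\,\sigma^2n^3<15^5\sigma^2n^3 .
\]
This contradicts the choice of $\rho$. Thus there is an output whenever both
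events occur, which happens with probability at least $1/4$.
\end{proof}

This proves Theorem~\ref{thm:main}(a).

\subsection{General case}

A general demand $d=(s,t,D)$ limits both length and hops, so we need one label
for each number of hops. Let $q_F(v,j)$ be the least length of a path from $v$
to $t$ in $G\cup F$ with at most $j$ hops. Let $\pi(a,u,i)$ be the least length
of a walk with at most $i$ hops that goes from $s$ to $a$ inside $G$ and then,
if $a\ne u$, takes the link $(a,u)$. We now call $(a,v)$ a {\em bridge} if
\[
\pi(a,v,\beta-j)+q_F(v,j)\le D\qquad\text{for some }j\in\{0,\dots,\beta\}.
\]
For a link $e=(u,v)$ of length $\ell$, we call $(a,e)$ a {\em clue} if, for
some $j\in\{1,\dots,\beta\}$,
\begin{equation}\label{eq:clue}
q_F(u,j)>\ell+q_F(v,j-1)\qquad\text{and}\qquad
\pi(a,u,\beta-j)+\ell+q_F(v,j-1)\le D .
\end{equation}
The Bellman--Ford algorithm computes these quantities. Fact (F1) is immediate.
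Fact (F2) holds because $\pi(a,v,\beta-j+1)\le\pi(a,u,\beta-j)+\ell$ and
$q_{F\cup\{e\}}(u,j)\le\ell+q_F(v,j-1)$. We run the algorithm of
Section~\ref{sec:alg} with these definitions.

\begin{theorem}\label{thm:gen}
For arbitrary demands and $\beta<n$, with $\sigma=\beta$ and
$\rho=\min\{15\beta^{2/5}n^{3/5},\,2n/\beta\}$, {\sc Phase} returns a cheap set
with probability at least $1/4$.
\end{theorem}

\begin{remark}
The factor $\sigma$ is the number of labels at a vertex. Each label may depend
on a different outgoing link, and this is the only loss relative to
Theorem~\ref{thm:one}.
\end{remark}

\begin{proof}
In Section~\ref{sec:claims} we also prove the three claims for the new
definitions, with $\sigma=\beta$. The proof of Theorem~\ref{thm:one} used only
these claims, (F1) and (F2). It therefore covers the case
$\rho=15\beta^{2/5}n^{3/5}$.

Now let $\rho=2n/\beta$. We show that every $F$ is successful for $S=V$ and
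$K=k$, so that the very first round produces an output. Suppose that $F$ is
not. Then more than $3k/4$ demands are unmarked, and each pair is a bridge of
fewer than $\theta$ of them.

Take an unmarked demand and a shortest path $x_0,\dots,x_h$ from $s$ to $t$ in
$G$. We have $h>\beta$, because $G$ does not settle the demand. Every pair
$(x_i,x_{h-j})$ with $i,j\ge0$ and $i+j<\beta$ is a bridge, and there are more
than $\beta^2/2$ such pairs. Hence $3k\beta^2/8\le\theta n^2$, that is,
$\rho A\le8n^2/(3\beta^2)$.

On the other hand, by Claim~\ref{cl:exists} and (F2), every unmarked demand has
a bridge from its entry to the head of a link of $H^*$. There are at most $A^2$
pairs of this form. Hence $3k/4\le\theta A^2$, that is, $\rho\le4A/3$. Together
the two bounds give $\rho^2\le32n^2/(9\beta^2)<4n^2/\beta^2$, a contradiction.
\end{proof}

The expressions $\beta^{2/5}n^{3/5}$ and $n/\beta$ meet at $\beta=n^{2/7}$,
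where both equal $n^{5/7}$. This proves Theorem~\ref{thm:main}(b).

\subsection{Proofs of Claims~\ref{cl:exists}, \ref{cl:count}
and~\ref{cl:search}}\label{sec:claims}

\begin{proofof}{Claim~\ref{cl:exists}}
\begin{enumerate}
\item[I.] {\em One budget.} Call a vertex $x$ of $P_d$ {\em good} if $q_F(x)$
is at most the weight of the part of $P_d$ after $x$. The vertex $t$ is good.
The vertex $s$ is not, since $F$ does not settle $d$. So $P_d$ has a step
$e=(u,v)$ in which $v$ is good and $u$ is not. It follows that
$q_F(u)>w(e)+q_F(v)$. No edge of $G$ satisfies this inequality, so $e$ is a
link of $H^*$, and $a_d$ is $u$ or precedes $u$ on $P_d$.

The part of $P_d$ before $a_d$ lies in $G$. By the replacement property,
$p(a_d)+w(a_d,u)$ is at most the weight of the part of $P_d$ before $u$. As $v$
is good, $p(a_d)+w(a_d,u)+w(e)+q_F(v)\le w(P_d)\le b$.

\item[II.] {\em General demands.} Let $j_x$ be the number of hops of $P_d$
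after $x$. Call $x$ good if $q_F(x,j_x)$ is at most the length of the part of
$P_d$ after $x$. Choose $e=(u,v)$ as before and let $j=j_u$. The first
inequality of~\eqref{eq:clue} holds, so again $e\in H^*$. The part of $P_d$
before $u$ has at most $\beta-j$ hops. If $a_d\ne u$, replacing its portion
from $a_d$ to $u$ by one link increases neither its length nor its number of
hops. So its length is at least $\pi(a_d,u,\beta-j)$. As $v$ is good, the
second inequality of~\eqref{eq:clue} follows.
\end{enumerate}
\end{proofof}

\begin{proofof}{Claim~\ref{cl:count}}
Write $e_i=(u_i,v_i)$, $c_i=c_d(F_i,e_i)$ and $Q=Q_d(F^+)$. Let $\omega(x)$ be
the number of pairs in $Q$ whose second vertex is $x$. Call $i$ {\em active} if
$c_i>0$. For an active $i$, the demand is thin for $F_i$, so the two halves of
(F2) give
\begin{equation}\label{eq:ci}
c_i\le|Q_d(F_i)|\le m\qquad\text{and}\qquad c_i\le\omega(u_i).
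\end{equation}
Moreover, adding $e_i$ to $F_i$ strictly lowers a label of $u_i$. In particular
$e_i\notin F_i$, so distinct active indices have distinct links.
\begin{enumerate}
\item[I.] {\em One budget.} Take a shortest-path tree into $t$ in $G\cup F^+$
that spans the vertices with finite labels. If $i$ is active, then
$q_{F^+}(u_i)<q_{F_i}(u_i)$, so the tree path from $u_i$ must use $e_i$. Thus
$e_i$ is the unique tree edge leaving $u_i$. The active indices therefore have
distinct tails, and $\sum_ic_i\le|Q|$ by~\eqref{eq:ci}. This proves the claim
when $|Q|\le2m$.

Suppose that $|Q|>2m$. For an active $i$, let $U_i$ be the set of vertices
whose tree path contains $u_i$. The tree path of any other vertex avoids $e_i$,
so that vertex has the same label and the same bridges for $F_i$ as for $F^+$.
Hence
\[
\sum_{x\notin U_i}\omega(x)\le|Q_d(F_i)|\le m .
\]
Each subtree $U_i$ thus carries more than half of the total of $\omega$. Any
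two of them intersect, and so they are nested. If there is an active index, let
$U_g$ be the smallest of these subtrees. The tails of all the other active
indices lie outside $U_g$, so by~\eqref{eq:ci} their terms add up to at most
$m$. Since also $c_g\le m$, we get $\sum_ic_i\le2m$.

\item[II.] {\em General demands.} For each finite label $q_{F^+}(u,j)$ fix a
simple path that attains it. If $i$ is active, then
$q_{F^+}(u_i,j)<q_{F_i}(u_i,j)$ for some $j\in\{1,\dots,\beta\}$, and $e_i$ is
the first step of the path fixed for $(u_i,j)$. So each vertex is the tail of
at most $\beta$ active links, and $\sum_ic_i\le\beta|Q|$. This proves the claim
when $|Q|\le2m$.

Suppose that $|Q|>2m$, and let $\nu$ be the number of active indices. Each pair
in $Q$ is a bridge by virtue of a path with at most $\beta$ links of $F^+$. It
therefore belongs to $Q_d(F_i)$ for at least $\nu-\beta$ active indices $i$.
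Hence $(\nu-\beta)|Q|\le\nu m\le\nu|Q|/2$, so $\nu\le2\beta$.
By~\eqref{eq:ci}, $\sum_ic_i\le2\beta m$.
\end{enumerate}
\end{proofof}

\begin{proofof}{Claim~\ref{cl:search}}
The proof is the same in both settings. Consider one round, and condition on
the rounds before it. Let $e_1,\dots,e_B$ be the links drawn. For the analysis,
draw one more link $e_0$ from the same distribution, so that $F=F_0$ in the
notation of Claim~\ref{cl:count}. Let $I$ be the indicator of the event that
$F^+$ is unsuccessful; it does not depend on the order of the $B+1$ draws. We
have $\load_F(e_0)\le\sum_dc_d(F_0,e_0)$. By symmetry, Claim~\ref{cl:count} and
(U2),
\[
\E\big[I\cdot\load_F(e_0)\big]
\le\frac1{B+1}\,\E\Big[I\cdot\sum_d\sum_{i=0}^Bc_d(F_i,e_i)\Big]
\le\frac{4\sigma\theta|S|n}{B+1}\le\lambda .
\]

Let $Z_j$ be the value of $\sum_ey_e$ after round $j$, or $0$ if the run has
produced an output by then. If round $j$ produces no output, then $I=1$ for
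every choice of $e_0$. So in all cases
\[
Z_j\le Z_{j-1}\Big(1+\frac{\E_{e_0}[I\cdot\load_F(e_0)]}{kn}\Big).
\]
It follows that $\E[Z_T]\le n^2\exp(T\lambda/(kn))$. By Markov's inequality and
the choice of $T$, with probability at least $1/2$,
\[
Z_T\le2n^2\exp\Big(\frac{T\lambda}{kn}\Big)\le\exp\Big(\frac{2T\lambda}{kn}\Big).
\]
Suppose that this holds and that there is no output. Let $L_e$ be the total
load of the link $e$ over all rounds. Since $1+x\ge2^x$ on $[0,1]$, we have
$2^{L_e/(kn)}\le y_e\le Z_T$ at the end. So
$L_e\le2T\lambda/\ln2\le3T\lambda$ for every $e$. We sum over $e\in H^*$ and
average over the rounds. In some round,
\[
\sum_{e\in H^*}\load_F(e)\le3\lambda A\le\frac{12\sigma\theta^2A|S|n}{K},
\]
where the last step uses $B\ge K/\theta$.
\end{proofof}

\section{Conclusion}

We have shown that shortcut sets and exact hopsets can be approximated within
$O(n^{3/5}\log n)$, and arbitrary hopsets within $O(n^{5/7}\log n)$. The same
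bounds hold in undirected graphs, where we lose a factor of $2$ by treating the
two directions of a link separately. We do not know the right exponent. In
particular, we do not reach the ratio $\tilde O(\sqrt n)$ that \cite{BM10}
obtains for directed spanners.

Theorem~\ref{thm:one} gives the ratio $O(n^{3/5}\log n)$ for every one-budget
problem, and we note two more. The first is to add the fewest edges to a graph
on a metric space so that its dilation drops to a given value
(see~\cite{GW21}). Here all pairs are links, and the replacement property is
the triangle inequality. The second is a relaxation of part~(b) of
Theorem~\ref{thm:main}. For a demand with slack $\Delta=D-\dist_G(s,t)>0$, take
the budget $2$. Give an edge or link $(u,v)$ of length $\ell$ the weight
$1/\beta+(\ell+\dist_G(s,u)-\dist_G(s,v))/\Delta$, or $\infty$ if $s$ does not
reach $u$. A path that settles the original demand is within this budget, and a
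path within the budget has at most $2\beta$ hops and length at most $D+\Delta$.
So the dependence on $\beta$ disappears if we allow hopbound $2\beta$ and
stretch $1+2\eps$ in place of $\beta$ and $1+\eps$.

\begin{thebibliography}{BBM{\etalchar{+}}13}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[BBMRY13]{BBMRY}
P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and
G.~Yaroslavtsev. Approximation algorithms for spanner problems and Directed
Steiner Forest. {\em Information and Computation}, 222, 2013.

\bibitem[BCCFV10]{BCCFV}
A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan.
Detecting high log-densities: an $O(n^{1/4})$ approximation for densest
$k$-subgraph. In {\em STOC}, 2010.

\bibitem[BH23]{BH23}
G.~Bodwin and G.~Hoppenworth. Folklore sampling is optimal for exact hopsets:
confirming the $\sqrt n$ barrier. In {\em FOCS}, 2023.

\bibitem[BM10]{BM10}
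A.~Bhattacharyya and K.~Makarychev. Improved approximation for the directed
spanner problem. arXiv:1012.4062, 2010.

\bibitem[CJMN25]{CJMN}
P.~Chalermsook, Y.~Jiang, S.~Mukhopadhyay, and D.~Nanongkai. Shortcuts and
transitive-closure spanners approximation. arXiv preprint, 2025.

\bibitem[Cla95]{Clarkson}
K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when
the dimension is small. {\em J. ACM}, 42(2), 1995.

\bibitem[Coh00]{Cohen}
E.~Cohen. Polylog-time and near-linear work approximation scheme for
undirected shortest paths. {\em J. ACM}, 47(1), 2000.

\bibitem[DKN25]{DKN25}
M.~Dinitz, A.~Koranteng, and Y.~Nazari. Approximation algorithms for optimal
hopsets. In {\em ICALP}, 2025.

\bibitem[Fin18]{Fineman}
J.~T. Fineman. Nearly work-efficient parallel algorithm for digraph
reachability. In {\em STOC}, 2018.

\bibitem[FKP01]{FKP01}
U.~Feige, G.~Kortsarz, and D.~Peleg. The dense $k$-subgraph problem.
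{\em Algorithmica}, 29(3), 2001.

\bibitem[GW01]{GW01}
B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications
in geometric optimization. {\em Discrete \& Computational Geometry}, 25(4),
2001.

\bibitem[GW21]{GW21}
J.~Gudmundsson and S.~Wong. Improving the dilation of a metric graph by adding
edges. In {\em SODA}, 2021.

\bibitem[Hes03]{Hesse}
W.~Hesse. Directed graphs requiring large numbers of shortcuts. In {\em SODA},
2003.

\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter. New diameter-reducing shortcuts and directed hopsets:
breaking the $O(\sqrt n)$ barrier. In {\em SODA}, 2022.

\bibitem[Tho92]{Thorup}
M.~Thorup. On shortcutting digraphs. In {\em WG}, 1992.

\bibitem[UY91]{UY91}
J.~D. Ullman and M.~Yannakakis. High-probability parallel transitive-closure
algorithms. {\em SIAM J. Computing}, 20(1), 1991.

\end{thebibliography}

\end{document}
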